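# Minimal surfaces as the limits of optimal thermal lattice metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thin shells built on triply periodic minimal surfaces attain the Hashin–Shtrikman bound on thermal conductivity to leading order in the volume fraction. We prove a converse for solids of arbitrary geometry. Every sequence of periodic solids that attains the bound to leading order has a subsequence converging to a generalized minimal surface, that is, a stationary varifold. The least surface area with which a given limit can be approached is exactly twice the area of its support. Bounded surface area therefore forces a rectifiable limit, and a minimum feature size forces a smooth minimal surface on an open dense subset of it. The key estimate is a new bound: a solid of volume fraction $\rho$ and surface area $S$ has average conductivity at most $\frac\rho3(1+C\sqrt S)$, and the square root is sharp. We also determine the best second-order term for every limit. Smooth minimal surfaces have the largest possible second-order loss, and at bounded area only foams with closed convex cells have none.

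## 1. Introduction

A light cellular solid conducts heat in proportion to its volume fraction $\rho$, with a factor that depends on its geometry. Averaged over directions, and for a base material of unit conductivity, the factor is $1/3$ for the best networks of struts. As $\rho\to0$, the Hashin–Shtrikman (HS) bound [1] limits it to $2/3$ for every geometry. Zhang and Liu [2] showed that a shell of uniform thickness around a fixed smooth surface reaches $2/3$ exactly when that surface is a triply periodic minimal surface (TPMS).

Their result compares shells with other shells. A designer may also use struts, ribs, perforations, variable thickness and several length scales, and may change all of these as $\rho$ decreases. This leaves the question of whether optimal conduction itself forces a minimal surface to appear.

We answer this question for all measurable solids. The possible limits of optimal designs are exactly the generalized minimal surfaces. The least limiting surface area of the designs is twice the area of the support of the limit, whatever its thickness distribution (Theorem 1). Thus the existence of a middle surface, its minimality and the balance of its junctions all follow from optimality and a bound on area.

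The main difficulty is to prove that a solid with little surface area cannot conduct much better than a network of struts. We do this by collapsing the solid with a 1-Lipschitz map that moves points only slightly and has rank at most one on the solid. The resulting bound has the sharp dependence on area (Theorem 3). We then rank all optimal limits by their second-order term (Theorem 4).

Section 2 discusses earlier work, and Section 3 sets up the model. Section 4 states the results, with the longer proofs given in Appendices A–D. Section 5 treats three families of examples, and Section 6 concludes.

## 2. Related work

### 2.1. Conductivity of cellular metamaterials

The factor $1/3$ is due to Lemlich [3]. Durand and Weaire [4] proved that it bounds networks of one-dimensional channels and identified the equality cases. The factor $2/3$ for cubic minimal surfaces appears in the work of Anderson and Wennerström [5], and was derived from three-dimensional conduction in [2]. For a foam with a fraction $f$ of its solid in struts, Schuetz and Glicksman [6] proposed the factor $2/3-f/3$. Each of these results assumes a particular type of geometry.

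The closest general result is due to Huang [7]. He considers a fixed medium, given by a matrix-valued measure, and shows that it attains the upper Wiener bound exactly when its associated varifolds are stationary. We start instead from three-dimensional sets, so that the limiting medium, its dimension and its area must all be derived.

At positive volume fraction, the HS bounds are attained by assemblages of coated ellipsoids [8, 9] and by periodic E-inclusions [10].

### 2.2. Asymptotic analysis of light structures

Bouchitté [11] formulated the vanishing-mass problem for elastic structures. Its relaxation was studied in [12, 13], and his vanishing mass conjecture in [14]. This theory identifies limiting energies when surface area is unrestricted. Part (a) of Theorem 1 is what one would expect from combining it with [7], and we give a short direct proof. To our knowledge, the area formula, the rectifiability of the limit, the surface-area bound and the second-order formula are new.

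### 2.3. Geometric inequalities

We rely on Allard's theory of varifolds [15, 16] and on the argument behind his strong constancy lemma [17]. Projections have recently been used to prove Michael–Simon inequalities for anisotropic varifolds [18, 19]; see also [20] for bounds on thin sets for measures satisfying a PDE. Our Lemma 2 combines projections with the transport proof of the isoperimetric inequality [21].

Lemma 3 is in the spirit of Bate's Lipschitz perturbations of unrectifiable sets [22]. It gives an inequality for divergence-free matrix fields with no assumption of symmetry or positivity. This is needed because a heat flux matrix need have neither property.

## 3. Lattice metamaterials of arbitrary geometry

The unit cell is $\mathbb T=\mathbb R^3/\mathbb Z^3$, and the base material has conductivity $1$. A *solid* is a measurable set $\Omega\subset\mathbb T$ with indicator $\chi$ and volume fraction $\rho=|\Omega|\in(0,\frac12]$. Its surface area $S(\Omega)=|\nabla\chi|(\mathbb T)$ is its perimeter, which may be infinite. Matrices carry the Frobenius norm, divergence acts on rows, and $\rightharpoonup$ denotes weak convergence of measures.

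The effective conductivity matrix $k$ and the average conductivity $\bar\kappa$ are defined by
$$
p\cdot kp=\inf_{u\in C^\infty(\mathbb T)}\int_\Omega|p+\nabla u|^2,\qquad \bar\kappa(\Omega)=\tfrac13\operatorname{tr}k. \tag{1}
$$
For Lipschitz solids this is the usual cell problem.

The *flux matrix* $Q$ has as its $i$-th row the element of least norm in the $L^2(\Omega)$-closure of $\{e_i+\nabla u\}$, extended by zero. Orthogonality gives
$$
\operatorname{div}Q=0,\qquad k=\int Q,\qquad \operatorname{tr}k=\int|Q|^2\le3\rho. \tag{2}
$$
It also gives
$$
\int_\Omega|I+\nabla U|^2=\operatorname{tr}k+\int_\Omega|I+\nabla U-Q|^2 \tag{3}
$$
for $U\in H^1(\mathbb T;\mathbb R^3)$, and
$$
\int\big(2\operatorname{tr}J-|J|^2\big)=\operatorname{tr}k-\int|J-Q|^2 \tag{4}
$$
for every divergence-free $J\in L^2$ that vanishes outside $\Omega$.

The HS bound reads
$$
\bar\kappa\le\kappa^{HS}(\rho)=\frac{2\rho}{3-\rho}=\frac23\rho+\frac29\rho^2+O(\rho^3). \tag{5}
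$$
We call a sequence of solids $\Omega_n$ *optimal* if $\rho_n\to0$ and $\bar\kappa(\Omega_n)/\rho_n\to2/3$. We say that it *converges to* a matrix-valued measure $T$ if $Q_n/\rho_n\rightharpoonup T$.

A *generalized minimal surface* is a measure
$$
T=(I-M)\mu\quad\text{with}\quad\operatorname{div}T=0, \tag{6}
$$
where $\mu$ is a probability measure on $\mathbb T$ and $M(x)$ is symmetric, positive semidefinite and of trace one. We write $\Gamma=\operatorname{spt}\mu$.

The spectral decomposition of $M$ expresses $I-M$ as an average of projections onto planes. Hence (6) defines a stationary 2-varifold with weight $\mu$. For example, a TPMS with unit normal $\mathbf n$ has $M=\mathbf n\otimes\mathbf n$, and $\mu$ is its normalized area measure.

**Remark 1.** We use the following facts from [15, 16] and [23, Theorem 2.56].

- **(F1)** The ratio $\mu(B_r(x))/r^2$ is nondecreasing for $r<\frac12$. Thus $\mu(B_r(x))\le4r^2$, and $\theta(x)=\lim_{r\to0}\mu(B_r(x))/(\pi r^2)$ exists and is bounded.
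- **(F2)** If $\theta>0$ $\mu$-a.e., then $\Gamma_0=\{\theta>0\}$ is countably $\mathcal H^2$-rectifiable, $\mu=\theta\,\mathcal H^2|_{\Gamma_0}$, and $T=P\mu$, where $P$ projects onto the approximate tangent plane.
- **(F3)** If $\theta\ge c>0$ $\mu$-a.e., then a relatively open dense subset of $\Gamma$ is a smooth minimal surface on which $\theta$ is locally constant.
- **(F4)** Let $\lambda$ be a finite measure, with upper density $\limsup_{r\to0}\lambda(B_r(x))/(\pi r^2)$. If this density is at least $t$ on a Borel set $E$, then $\lambda\ge t\mathcal H^2|_E$. If it is at most $t$ on $E$, then $\lambda(E)\le4t\mathcal H^2(E)$.

## 4. Asymptotic analysis

### 4.1. Convergence theorem

Our main result identifies the limits of optimal designs and the surface area that each limit requires.

**Theorem 1.**

(a) *Every optimal sequence has a subsequence converging to a generalized minimal surface $T$. Along it, $\chi_n/\rho_n\rightharpoonup\mu$ and $k_n/\rho_n\to T(\mathbb T)$.*

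(b) *Every generalized minimal surface $T$ is the limit of an optimal sequence, and*
$$
\min\Big\{\liminf_{n\to\infty}S(\Omega_n):\ (\Omega_n)\text{ is optimal and converges to }T\Big\}=2\,\mathcal H^2(\Gamma). \tag{7}
$$

(c) *If this value is finite, then the compact set $\Gamma$ is countably $\mathcal H^2$-rectifiable and $T=\theta P\,\mathcal H^2|_\Gamma$, with $\theta$ bounded and positive a.e. Moreover, $\mathcal H^2(\Gamma\cap B_r(x))\ge r^2/144$ for all $x\in\Gamma$ and $r<\frac12$.*

The proof is given in Appendix C.

An optimal sequence of bounded area therefore concentrates on a middle surface $\Gamma$, with relative thickness $\theta$. If $\Gamma$ is a connected smooth surface, the tangential and normal parts of $\operatorname{div}T=0$ say that $\theta$ is constant and that $\Gamma$ is minimal. In general, several sheets may meet along balanced junctions.

### 4.2. Smoothness under a minimum feature size

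A standard manufacturing constraint asks that the solid be a union of balls of a given radius. For a shell, that radius is comparable to $\rho$.

**Theorem 2.** *Let $(\Omega_n)$ be optimal and converge to $T$. Suppose that each $\Omega_n$ is a union of open balls of radius $c\rho_n$, with $c>0$ fixed. Then $\mathcal H^2(\Gamma)\le3/(2c)$ and $\theta\ge2c/3$ a.e. on $\Gamma$. A relatively open dense subset of $\Gamma$ is a smooth minimal surface with locally constant thickness.*

*Proof.* Consider first a finite union of balls of radius $r$. The exposed part of each sphere lies in the Voronoi cell of its center. The cones joining the centers to these exposed parts therefore have disjoint interiors, and they lie in the union. Each cone has volume $r/3$ times the area of its base. Hence, for an open set $U$ with $r$-neighborhood $U_r$,
$$
|\nabla\chi|(U)\le\tfrac3r\,|\Omega\cap U_r|.
$$
Lower semicontinuity extends this to arbitrary unions of such balls.

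Thus $S(\Omega_n)\le3/c$, and every weak limit $\nu$ of $|\nabla\chi_n|$ satisfies $\nu\le3\mu/c$. Steps iii and iv of Appendix C give $\nu\ge2\mathcal H^2|_\Gamma$. The two bounds follow, and (F3) gives the smoothness. ∎

### 4.3. Upper bound in terms of surface area

The proof of Theorem 1 rests on the following result, which does not assume optimality.

**Theorem 3.**

(a) *There is an absolute constant $C$ such that every solid satisfies*
$$
\bar\kappa(\Omega)\le\frac\rho3\Big(1+C\sqrt{S(\Omega)}\Big). \tag{8}
$$

(b) *Suppose that $\rho_n\to0$, $\chi_n/\rho_n\rightharpoonup\mu$ and $|\nabla\chi_n|\rightharpoonup\nu$, with $\nu$ finite. Define the wall set and the strut fraction by*
$$
\Sigma=\Big\{x:\limsup_{r\to0}\nu(B_r(x))/r^2>0\Big\},\qquad f=1-\mu(\Sigma).
$$
*Then*
$$
\limsup_{n\to\infty}\frac{\bar\kappa(\Omega_n)}{\rho_n}\le\frac23-\frac f3. \tag{9}
$$

See Appendix B for the proof. As $S\to0$, inequality (8) improves the HS bound by a factor of two and extends Lemlich's limit to arbitrary solids. Its rate is sharp (Section 5.1). Inequality (9) shows that the Schuetz–Glicksman formula is an asymptotic upper bound for all geometries of bounded area.

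### 4.4. Relation to the Hashin–Shtrikman bound

All generalized minimal surfaces are equally good at first order. To compare them at second order, let $N=M\mu$. Let $\psi$ solve $\Delta\psi=\mu$ on $\mathbb R^3$, with $\psi-|x|^2/6$ periodic. We define the *loss* of $T$ by
$$
L(T)=\int_{\mathbb T}|Z|^2,\qquad Z=\nabla^2\psi-N. \tag{10}
$$

**Proposition 1.** *The distribution $Z$ belongs to $L^2$. If $N_\delta$ denotes a standard mollification of $N$, then*
$$
L(T)=\frac23-\lim_{\delta\to0}\int\big((\operatorname{tr}N_\delta)^2-|N_\delta|^2\big)\in\Big[0,\frac23\Big]. \tag{11}
$$

*Proof.* Suppose first that $T$ is smooth. Since $\operatorname{div}N=\nabla\mu$, the field $Z$ is divergence-free and traceless. It is therefore orthogonal to $\nabla^2\psi$. Also,
$$
\int|\nabla^2\psi|^2=\int(\mu-1)^2+\tfrac13=\int\mu^2-\tfrac23.
$$
Hence $\int|Z|^2=\frac23-\int(\mu^2-|N|^2)$. This is at most $\frac23$, because $N\ge0$ and $\operatorname{tr}N=\mu$.

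Mollification preserves the class (6). In the general case the mollifications of $Z$ are thus bounded in $L^2$, so $Z\in L^2$ and they converge to it in norm. ∎

**Theorem 4.** *For every generalized minimal surface $T$,*
$$
\min\ \liminf_{n\to\infty}\frac{\kappa^{HS}(\rho_n)-\bar\kappa(\Omega_n)}{\rho_n^2}=\frac{L(T)}3, \tag{12}
$$
*where the minimum is over optimal sequences converging to $T$.*

The proof is in Appendix D. The minima in (7) and (12) are attained by different constructions.

### 4.5. Optimal bulk modulus

The cross-property argument of Milton and of Gibiansky and Torquato [9, 24] transfers our necessary conditions to elasticity. Let the base material be isotropic, with stiffness $\mathsf C$, Young's modulus $1$ and Poisson ratio $\nu_0\in(-1,\frac12)$. Define the effective bulk modulus $K$ by
$$
9K=\inf_{U\in C^\infty(\mathbb T;\mathbb R^3)}\int_\Omega\mathsf C(I+\nabla^{s}U):(I+\nabla^{s}U).
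$$
Its HS bound is $2\rho/(9(1-\nu_0))+O(\rho^2)$.

**Proposition 2.** *If $\rho_n\to0$ and $K_n/\rho_n\to2/(9(1-\nu_0))$, then $(\Omega_n)$ is optimal. Consequently, Theorem 1(a), the lower bound in (7), Theorem 1(c) and Theorem 2 apply to it.*

*Proof.* The equilibrium stress $\sigma$ is symmetric, divergence-free and zero outside $\Omega$. It satisfies
$$
b:=9K=\int\operatorname{tr}\sigma=\int\big((1+\nu_0)|\sigma|^2-\nu_0(\operatorname{tr}\sigma)^2\big).
$$
We have
$$
\int|\sigma|^2\ge\frac{b^2}{\operatorname{tr}k},\qquad\int(\operatorname{tr}\sigma)^2\ge\frac{b^2}\rho,\qquad\int\big(2|\sigma|^2-(\operatorname{tr}\sigma)^2\big)\ge-\frac{b^2}3.
$$
The first two inequalities follow from Cauchy–Schwarz and $b=\int\sigma:Q$. The third holds because every nonzero Fourier mode of $\sigma$ has rank at most two.

Use the first and third inequalities if $\nu_0\ge0$, and the first and second otherwise. In both cases,
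$$
\frac\rho b\ge\frac{1-\nu_0}2+(1-|\nu_0|)\Big(\frac\rho{\operatorname{tr}k}-\frac12\Big)-\frac\rho6.
$$
The hypothesis now gives $\liminf\operatorname{tr}k_n/\rho_n\ge2$, and (5) gives the reverse bound. ∎

## 5. Examples

### 5.1. Plates joined by struts

**Proposition 3.** *For every $s\in(0,1]$ there are solids of arbitrarily small volume fraction with $S\le s$ and $\bar\kappa\ge\frac\rho3(1+\sqrt s/6)$.*

*Proof.* Put $a=\sqrt s/3$. Choose a smooth periodic function $\lambda$ with $0<\lambda\le1$, with $\lambda=1$ on $[0,a]$, and with $\int_0^1\lambda\le2a$. For a large integer $m$, set $t=m^{-2}$, $y_j=(j-\frac12)a/m$, and
$$
R=\bigcup_{j=1}^m\Big\{(x,y,z):\ |y-y_j|<\frac{a\lambda(x)}{2m},\ |z|<\frac t{2\lambda(x)}\Big\}.
$$
Then $|R|=at$ and $S(R)\le4a^2+o(1)$ as $m\to\infty$. On the $j$-th strand, the field
$$
\big(1,\ (y-y_j)\lambda'/\lambda,\ -z\lambda'/\lambda\big)
$$
is divergence-free and tangent to the boundary. It tends uniformly to $e_1$.

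Let $R'$ be the image of $R$ under $x\leftrightarrow y$, and let $\Omega=R\cup R'$. The two sets share a plate of volume $a^2t$, so $\rho\le(2a-a^2)t$. Taking the two currents as rows of $J$ in (4) gives $\operatorname{tr}k\ge2at(1-o(1))$. For large $m$, therefore, $S\le9a^2$ and $\operatorname{tr}k/\rho\ge1+a/2$. ∎

### 5.2. Triply periodic minimal surfaces

**Proposition 4.** *Every smooth embedded TPMS has the largest possible loss, $L=2/3$.*

*Proof.* For a radial mollifier $g_\delta$, the integral in (11) equals
$$
\iint(g_\delta*g_\delta)(x-y)\,\big(1-(\mathbf n(x)\cdot\mathbf n(y))^2\big)\,d\mu(x)\,d\mu(y).
$$
The kernel is $O(\delta^{-3})$ and is supported on pairs of total measure $O(\delta^2)$. On these pairs the second factor is $O(\delta^2)$. The integral is thus $O(\delta)$. ∎

Every optimal sequence converging to a TPMS therefore misses the HS bound by at least $\frac29\rho^2-o(\rho^2)$. For uniform shells this agrees with the third-order estimate in [2]. Theorem 4 shows that no grading, ribbing or fine structure with the same limit can close the gap.

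### 5.3. Closed-cell foams

**Proposition 5.** *Suppose that $L(T)=0$ and $\mathcal H^2(\Gamma)<\infty$. Then the periodic lift of $\Gamma$ divides $\mathbb R^3$ into bounded convex cells. Conversely, every periodic Voronoi foam carries a generalized minimal surface with $L=0$.*

*Proof.* If $L=0$, then $\nabla^2\psi=N\ge0$. So $\psi$ is convex, and it has quadratic growth. On a component $U$ of the complement of $\Gamma$, it equals an affine function $\ell$. The set $\{\psi=\ell\}$ is compact and convex. Its interior contains $U$ and misses $\Gamma=\operatorname{spt}\Delta\psi$, so it equals $U$.

Conversely, for a discrete periodic set of seeds $a$, take $\psi(x)=\frac13\max_a(a\cdot x-|a|^2/2)$. Then $T=(\Delta\psi)I-\nabla^2\psi$ has the form (6), its support is the union of the Voronoi faces, and $Z=0$. ∎

In the Voronoi example, the thickness of each wall is proportional to the distance between its two seeds.

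## 6. Conclusion

Optimal heat conduction at low density forces a generalized minimal surface, with no prior restriction on the geometry. The area of that surface determines exactly how much surface area the solid needs. Solids of small area remain within $O(\sqrt S)$ of the strut limit. At second order the optimal limits are no longer equivalent: Voronoi foams are best and smooth TPMS are worst.

Some questions remain. We prove smoothness only on an open dense set and under a minimum feature size, although Voronoi foams show that junctions cannot be excluded. We have not optimized the constant in (8). Finally, (7) reduces the search for the isotropic optimal conductor of least surface area to a geometric minimization problem, and it would be interesting to know whether the Schwarz P surface solves it.

## Appendix A. Auxiliary lemmas

For a solid $\Omega$, let $\varphi\in H^2(\mathbb T)$ have zero mean and solve $\Delta\varphi=\chi-\rho$. Put $D=\nabla^2\varphi$ and $A=\chi(I-D)$. These are the classical HS trial fields.

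**Lemma 1.** *Every solid satisfies*
$$
\operatorname{tr}k+\int|A-Q|^2+\int_{\mathbb T\setminus\Omega}|D|^2=2\rho+\rho^2. \tag{A.1}
$$
*For a smooth function $\eta$ and a unit vector $e$,*
$$
\int\eta\chi\,e\cdot De=\int\eta|De|^2+O(\rho^{4/3}),\qquad\int\eta\,Q:D=O(\rho^{4/3}), \tag{A.2}
$$
$$
\int\eta|A|^2=2\int\eta\chi-\int_{\mathbb T\setminus\Omega}\eta|D|^2+O(\rho^{4/3}). \tag{A.3}
$$
*The implied constants depend only on $\eta$.*

*Proof.* We have $\int|D|^2=\int(\Delta\varphi)^2=\rho(1-\rho)$ and $|A|^2=\chi(1+2\rho+|D|^2)$. Taking $U=-\nabla\varphi$ in (3) gives (A.1).

The Sobolev inequality gives $\|\nabla\varphi\|_2\le C\|\chi-\rho\|_{6/5}\le C\rho^{5/6}$, while $\|D\|_2$ and $\|Q\|_2$ are $O(\rho^{1/2})$. The first estimate in (A.2) follows by testing the identity
$$
\varphi_{ee}\Delta\varphi-|\nabla\varphi_e|^2=\operatorname{div}\big(\varphi_{ee}\nabla\varphi-(\nabla\varphi\cdot\nabla\varphi_e)e\big)
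$$
with $\eta$. The second follows by testing $\operatorname{div}Q=0$ with $\eta\nabla\varphi$. Summing the first over an orthonormal basis gives $\int\eta|D|^2=\int\eta\chi+O(\rho^{4/3})$, which implies (A.3). ∎

Let $\pi_i$ be the orthogonal projection onto $e_i^\perp$.

**Lemma 2.** *Let $K\subset\mathbb R^3$ be compact, and suppose that each $\pi_iK$ has area less than $a$. There is a smooth convex function $W$ on $\mathbb R^3$, with bounded Hessian, such that $|\nabla W|\le\sqrt{6a/\pi}$ everywhere and $P:\nabla^2W\ge2$ on $K$ for every orthogonal projection $P$ of rank two.*

*Proof.* Choose a bounded open set $O_i\supset\pi_iK$ of area $a$ in $e_i^\perp$. By the theorems of Brenier and McCann [21, Chapters 2 and 4], there is a convex function $w_i$ whose gradient transports $O_i$ to the centered disc of area $a$. Its pointwise Hessian has determinant one a.e. on $O_i$. We may take $w_i$ to be defined on the whole plane, with $|\nabla w_i|\le\sqrt{a/\pi}$.

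The arithmetic–geometric mean inequality gives $\Delta w_i\ge2$ on $O_i$ in the sense of measures. After mollification, $w_i$ is smooth with bounded Hessian, and $\Delta w_i\ge2$ on $\pi_iK$.

Set $W=\sum_iw_i\circ\pi_i$. The gradient bound follows from $\sum_i|\pi_iz|\le\sqrt6\,|z|$. The matrix $H_i=\nabla^2(w_i\circ\pi_i)$ is positive semidefinite and annihilates $e_i$. For $P=I-v\otimes v$ with $|v|=1$, we therefore have on $K$
$$
P:H_i\ge(1-|\pi_iv|^2)\operatorname{tr}H_i\ge2v_i^2.
$$
Summing over $i$ completes the proof. ∎

**Lemma 3.** *Let $E\subset\mathbb R^3$ be a bounded set of perimeter $s<\infty$. There is a 1-Lipschitz map $F:\mathbb R^3\to\mathbb R^3$ such that $|F(x)-x|\le\frac32\sqrt s$ everywhere and $\operatorname{rank}\nabla F\le1$ a.e. on $E$.*

*Proof.* We may assume $s>0$. Suppose first that $E$ is open with smooth boundary.

Let $\mathcal F$ be the closure, under locally uniform convergence, of the 1-Lipschitz homeomorphisms of $\mathbb R^3$. Every $F\in\mathcal F$ satisfies
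$$
\pi_iF(\overline E)=\pi_iF(\partial E). \tag{A.4}
$$
For a homeomorphism, this holds because a line that meets a compact set meets its boundary. The identity passes to limits by compactness of $\partial E$.

Call $t\in[0,1]$ *reachable* if some $F\in\mathcal F$ has the following properties:

1. $|F(x)-x|\le\frac32\sqrt s\,(1-t)$ for all $x$.
2. The operator norm of $\wedge^2\nabla F$ is at most $t^2$ a.e. in $E$.
3. The tangential Jacobian of $F|_{\partial E}$ is at most $t^2$ a.e. on $\partial E$.

The identity map shows that $1$ is reachable. The reachable set is closed, by the Arzelà–Ascoli theorem and the weak-* continuity of $2\times2$ minors, applied in $E$ and in charts of $\partial E$. Let $t$ be its least element, with map $F$, and suppose that $t>0$.

By property 3, the area formula and (A.4), the three projections of $K=F(\overline E)$ have area at most $t^2s$. Lemma 2 with $a=\frac{11}{10}t^2s$ gives a function $W$ with $|\nabla W|\le\frac32t\sqrt s$. For small $\tau\in(0,1)$, the map $G(x)=x-\tau\nabla W(x)$ is a 1-Lipschitz diffeomorphism.

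On $K$, the two smallest eigenvalues $h_1,h_2$ of $\nabla^2W$ have sum at least $2$. Hence
$$
\|\wedge^2\nabla G\|=(1-\tau h_1)(1-\tau h_2)\le(1-\tau)^2\quad\text{on }K.
$$
Also, $G$ moves points by at most $\frac32\tau t\sqrt s$. The map $G\circ F\in\mathcal F$ therefore shows that $t(1-\tau)$ is reachable, which is a contradiction. Thus $t=0$, and this is the assertion.

For general $E$, take bounded smooth sets $E_j\to E$ in $L^1$ with perimeters tending to $s$ [23, Theorem 3.42]. A subsequence of the corresponding maps $F_j$ converges locally uniformly. The identity $\chi_{E_j}\wedge^2\nabla F_j=0$ passes to the limit, because the first factor converges in $L^1$ and the second converges weakly-* in $L^\infty$. ∎

**Lemma 4.** *Let $Q\in L^1_{\rm loc}(\mathbb R^3;\mathbb R^{3\times3})$ be divergence-free, and let $0\le\eta\in C_c^\infty(\mathbb R^3)$. If $\eta Q$ vanishes outside a bounded set $E$ of perimeter $s$, then*
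$$
\int\eta\,(\operatorname{tr}Q-|Q|)\le\tfrac32\sqrt s\int|\nabla\eta|\,|Q|. \tag{A.5}
$$

*Proof.* Test the divergence with the Lipschitz field $\eta(x)(x-F(x))$, where $F$ is given by Lemma 3. This yields
$$
\int\eta\operatorname{tr}Q=\int\eta\,Q:\nabla F+\int Q:\big((F-x)\otimes\nabla\eta\big).
$$
On $E$, the matrix $\nabla F$ has rank at most one and operator norm at most one. Its Frobenius norm is therefore at most one. ∎

## Appendix B. Proof of the surface-area bound

*Proof of Theorem 3(a).* Assume $S<\infty$, and lift $\Omega$ and $Q$ periodically. Fix $0\le\eta\in C_c^\infty(B_2)$ whose integer translates sum to one.

By slicing, there is $R\in(2,3)$ such that $E=\Omega\cap B_R$ has perimeter at most $C(S+\rho)$. Since $\rho\le\frac12$, the Poincaré inequality on $\mathbb T$ gives $\rho\le CS$. Lemma 4 and (2) then yield
$$
\operatorname{tr}k\le(1+C\sqrt S)\int_{\mathbb T}|Q|\le(1+C\sqrt S)\sqrt{\rho\operatorname{tr}k}.
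$$
Thus $\operatorname{tr}k\le\rho(1+C\sqrt S)^2$, which gives (8) for $S\le1$. For $S\ge1$, use $\operatorname{tr}k\le3\rho$. ∎

*Proof of Theorem 3(b).* Pass to a subsequence that realizes the upper limit and along which
$$
\frac{|Q_n|}{\rho_n}\rightharpoonup q,\qquad\frac{\operatorname{tr}Q_n}{\rho_n}\rightharpoonup\gamma q,\qquad\frac{2\operatorname{tr}Q_n-|Q_n|^2}{\rho_n}\rightharpoonup\omega.
$$
These measures have bounded mass by (2), and the density $\gamma$ satisfies $|\gamma|\le\sqrt3$. Moreover, $\omega(\mathbb T)=\lim\operatorname{tr}k_n/\rho_n$.

We have the pointwise inequalities
$$
2\operatorname{tr}Q-|Q|^2\le|A|^2+2\,Q:D,\qquad2|Q|-|Q|^2\le\chi.
$$
Together with Lemma 1, they give
$$
\omega\le2\mu,\qquad\omega\le\mu+2(\gamma-1)q. \tag{B.1}
$$

We claim that $\gamma\le1$ holds $q$-a.e. outside $\Sigma$. Fix $r<\frac12$ and $0\le\eta\in C_c^\infty(B_r(x))$. Since $\rho_n\to0$, slicing provides concentric balls containing $\operatorname{spt}\eta$ whose intersections with $\Omega_n$ have perimeter at most $\nu(B_r(x))+o(1)$. Passing to the limit in (A.5) gives
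$$
\int\eta\,(\gamma-1)\,dq\le\tfrac32\sqrt{\nu(B_r(x))}\int|\nabla\eta|\,dq. \tag{B.2}
$$

For $q$-a.e. $x$, there are radii $r_j\to0$ with $q(B_{r_j}(x))\le16\,q(B_{r_j/2}(x))$. Indeed, at any other point $q(B_r(x))/r^3\to0$, and such points form a $q$-null set.

Take $x\in\operatorname{spt}q\setminus\Sigma$ that has such radii and is a Lebesgue point of $\gamma$ with respect to $q$. Apply (B.2) with $r=r_j$, choosing $0\le\eta\le1$ with $\eta=1$ on $B_{r_j/2}(x)$ and $|\nabla\eta|\le3/r_j$. Dividing by $\int\eta\,dq$ gives
$$
\gamma(x)-1\le o(1)+72\sqrt{\nu(B_{r_j}(x))}\big/r_j\longrightarrow0.
$$
This proves the claim. By (B.1),
$$
\omega(\mathbb T)\le2\mu(\Sigma)+\mu(\mathbb T\setminus\Sigma)=2-f.\qquad∎
$$

## Appendix C. Proof of the convergence theorem

The argument has five steps. Step i proves part (a). Steps ii–iv prove part (c) and the lower bound in (7). Step v constructs a sequence attaining that bound.

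**Step i.** *An optimal sequence has a convergent subsequence. Every limit $T$ has the form (6), and*
$$
\chi_n/\rho_n\rightharpoonup\mu,\qquad\chi_nD_n/\rho_n\rightharpoonup M\mu,\qquad|Q_n|^2/\rho_n\rightharpoonup2\mu. \tag{C.1}
$$

*Proof.* By (2), $\int|Q_n|\le\sqrt3\,\rho_n$. This gives compactness, and every limit is divergence-free.

By (A.1), both $\int|A_n-Q_n|^2$ and $\int_{\mathbb T\setminus\Omega_n}|D_n|^2$ are $o(\rho_n)$. Since $A_n-Q_n$ vanishes outside $\Omega_n$, its $L^1$ norm is also $o(\rho_n)$. Therefore $A_n/\rho_n\rightharpoonup T$, and $T$ is symmetric.

As $\operatorname{tr}A_n=(2+\rho_n)\chi_n$, we obtain $\chi_n/\rho_n\rightharpoonup\mu:=\frac12\operatorname{tr}T$. It follows that $\chi_nD_n/\rho_n\rightharpoonup\mu I-T$. This measure has trace $\mu$, and it is positive semidefinite by (A.2). It thus equals $M\mu$ with $M$ as in (6).

The last limit in (C.1) follows from (A.3). The convergence of $k_n/\rho_n$ follows from (2). ∎

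**Step ii.** *Suppose that $T$ is the limit of an optimal sequence with $\liminf S(\Omega_n)<\infty$, or that $\mathcal H^2(\Gamma)<\infty$. Then the conclusions of (F2) hold.*

*Proof.* In the first case, pass to a subsequence realizing the lower limit, with $|\nabla\chi_n|\rightharpoonup\nu$. Theorem 3(b) forces $\mu(\Sigma)=1$. By (F4), $\Sigma$ has $\sigma$-finite $\mathcal H^2$ measure.

In both cases, then, $\mu$ is concentrated on a set of $\sigma$-finite $\mathcal H^2$ measure. The second part of (F4) gives $\mu(\{\theta=0\})=0$, so (F2) applies. ∎

**Step iii.** *In the first case of Step ii, $\nu\ge2\mathcal H^2|_{\Gamma_0}$.*

*Proof.* For $\mathcal H^2$-a.e. $x_0\in\Gamma_0$, the blow-ups of $\mu$ and $T$ converge to $m=\theta(x_0)\mathcal H^2|_\Pi$ and $Pm$, where $\Pi$ is the tangent plane and $P$ is its projection. Fix such a point and rotate coordinates so that $\Pi=e_3^\perp$.

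Let $U\subset\Pi$ be the centered disc of radius $b<1$. Choose $h>0$ so that $\mathcal C=\overline U\times[-2h,2h]$ lies in $B_1$. Take any radii $r_j\to0$, and put
$$
\chi^j(y)=\chi_{n_j}(x_0+r_jy),\qquad Q^j(y)=Q_{n_j}(x_0+r_jy),\qquad c_j=r_j/\rho_{n_j}.
$$
By (C.1), we can choose $n_j$ so large that $c_j\to\infty$,
$$
c_j\chi^j\rightharpoonup m,\qquad c_jQ^j\rightharpoonup Pm,\qquad c_j|Q^j|^2\rightharpoonup2m\quad\text{in }B_2,
$$
and
$$
|\nabla\chi^j|(\mathcal C)\le r_j^{-2}\nu(B_{r_j}(x_0))+1/j. \tag{C.2}
$$
Expanding the square gives $c_j|Q^j-P\chi^j|^2\rightharpoonup0$. By Cauchy–Schwarz, $X^j=c_j(Q^j-P\chi^j)$ tends to zero in $L^1(\mathcal C)$.

We next show that the solid covers almost all of $U$, following [17]. Choose $0\le\zeta\in C_c^\infty(-h,h)$ with $\zeta(0)=1$, and set
$$
f_j(y')=\int\zeta(y_3)\,c_j\chi^j(y',y_3)\,dy_3.
$$
Then $f_j\rightharpoonup\theta(x_0)$ in $U$. Integrating the first two rows of $\operatorname{div}Q^j=0$ against $\zeta$ gives $\nabla f_j=\operatorname{div}Y_j+V_j$, where for $\alpha,\beta\in\{1,2\}$
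$$
(Y_j)_{\alpha\beta}=-\int\zeta X^j_{\alpha\beta}\,dy_3,\qquad(V_j)_\alpha=\int\zeta'X^j_{\alpha3}\,dy_3.
$$
These fields belong to $L^2(U)$ and tend to zero in $L^1(U)$.

For $\xi\in C_c^\infty(U)$ we have $\nabla(\xi f_j)=\operatorname{div}(\xi Y_j)+v_j$, where
$$
v_j=f_j\nabla\xi-Y_j\nabla\xi+\xi V_j\rightharpoonup\theta(x_0)\nabla\xi.
$$
If $\Phi$ is the fundamental solution of the planar Laplacian, then
$$
\xi f_j=\sum_{\alpha,\beta}\partial_\alpha\partial_\beta\Phi*(\xi Y_j)_{\alpha\beta}+\sum_\alpha\partial_\alpha\Phi*(v_j)_\alpha.
$$
The first sum tends to zero in measure, by the Calderón–Zygmund weak $(1,1)$ estimate. The second tends to $\theta(x_0)\xi$ in $L^1_{\rm loc}$, because $\nabla\Phi\in L^1_{\rm loc}$ and the $v_j$ have bounded mass and a common compact support. Hence $f_j\to\theta(x_0)>0$ in measure on $U$.

Since also $\int_{\mathcal C}\chi^j\to0$, the following holds for all $y'\in U$ outside a set of area $o(1)$. The vertical line over $y'$ contains a positive length of solid in $(-h,h)$, and a positive length of void in each of $(-2h,-h)$ and $(h,2h)$. The variation of $\chi^j$ on that line is therefore at least $2$. Slicing gives
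$$
\liminf_j|\nabla\chi^j|(\mathcal C)\ge2\pi b^2.
$$
Letting $b\to1$ and using (C.2), we find that the lower density of $\nu$ at $x_0$ is at least $2$. Now apply (F4). ∎

**Step iv.** *Suppose that the conclusions of (F2) hold and $\mathcal H^2(\Gamma_0)<\infty$. Then $\mathcal H^2(\Gamma_0\cap B_r(x))\ge r^2/144$ for all $x\in\Gamma$ and $r<\frac12$, and $\mathcal H^2(\Gamma\setminus\Gamma_0)=0$.*

*Proof.* Suppose that the lower bound fails for a ball $B_r$ centered at $0\in\Gamma$. Choose compact sets $K_j\subset\Gamma_0\cap B_r$ with $\mu(B_r\setminus K_j)\to0$. Lemma 2 gives convex functions $W_j$, which we normalize by $W_j(0)=0$, with $|\nabla W_j|\le r/8$.

Put $w_j=W_j-|x|^2/4$. Then $P:\nabla^2w_j\ge1$ on $K_j$, and $P:\nabla^2w_j\ge-1$ everywhere. Moreover,
$$
w_j\le-r^2/8\ \text{ on }\partial B_r,\qquad w_j\ge-r^2/32\ \text{ on }B_{r/8}.
$$
Let $G$ be smooth and nondecreasing, equal to $0$ below $-r^2/16$ and to $1$ above $-r^2/32$. The field $G(w_j)\nabla w_j$, restricted to $B_r$, has compact support there. Testing $\operatorname{div}T=0$ with it gives
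$$
0=\int_{B_r}\Big(G'(w_j)|P\nabla w_j|^2+G(w_j)\,P:\nabla^2w_j\Big)d\mu\ge\mu(K_j\cap B_{r/8})-\mu(B_r\setminus K_j).
$$
In the limit $\mu(B_{r/8})=0$, which contradicts $0\in\Gamma$.

Finally, apply (F4) with $\lambda=\mathcal H^2|_{\Gamma_0}$ and $E=\Gamma\setminus\Gamma_0$. Since $\lambda(E)=0$, we obtain $\mathcal H^2(E)=0$. ∎

Steps ii and iv prove part (c). If $\liminf S(\Omega_n)$ is finite, Steps ii–iv give
$$
\liminf_nS(\Omega_n)=\nu(\mathbb T)\ge2\mathcal H^2(\Gamma).
$$

**Step v.** *Every generalized minimal surface is the limit of an optimal sequence with $\limsup S(\Omega_n)\le2\mathcal H^2(\Gamma)$.*

*Proof.* If $\mathcal H^2(\Gamma)=\infty$, use the sequence constructed in Appendix D, which does not depend on this step. Otherwise part (c) applies.

Fix $\epsilon\in(0,\frac12)$. Approximating $\theta/2+\delta$ boundedly and a.e. on $\Gamma$, for a small $\delta>0$, we find a smooth function $a>0$ on $\mathbb T$ with
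$$
\int_\Gamma2a\,d\mathcal H^2\le1+\epsilon,\qquad\int_\Gamma\frac{\theta^2}a\,d\mathcal H^2\le2+\epsilon.
$$
Let $g$ be a smooth radial probability density supported in $\{1-\epsilon<|z|<1\}$. By Archimedes' theorem on spherical zones, its one-dimensional marginal $h$ satisfies $h\le1/(2-2\epsilon)$.

*The trial flux.* For small $t>0$, define
$$
g_t(x,y)=\frac1{(ta(x))^3}\,g\Big(\frac{y-x}{ta(x)}\Big),\qquad f_t(y)=\int g_t(x,y)\,d\mu(x),
$$
$$
J_t(y)=t\int g_t(x,y)\,P(x)\Big(I+\frac{\nabla a(x)\otimes(y-x)}{a(x)}\Big)\,d\mu(x).
$$
For every smooth periodic vector field $U$,
$$
\int J_t:\nabla U=t\int g(z)\int P(x):\nabla_x\big[U(x+ta(x)z)\big]\,d\mu(x)\,dz=0.
$$
So $J_t$ is divergence-free. In addition,
$$
J_t/t\rightharpoonup T,\qquad\int\operatorname{tr}J_t=2t,\qquad|J_t|\le(\sqrt2+O(t))\,tf_t.
$$

By (F1), the functions $tf_t$ are uniformly bounded. At a point $x$ with approximate tangent plane $\mathbf n(x)^\perp$,
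$$
tf_t(x+ta(x)z)\longrightarrow\frac{\theta(x)}{a(x)}\,h(z\cdot\mathbf n(x)).
$$
Since $\int f_t^2=\iint g(z)f_t(x+ta(x)z)\,dz\,d\mu(x)$, dominated convergence gives
$$
\limsup_{t\to0}\frac1t\int|J_t|^2\le\frac{2+\epsilon}{1-\epsilon}. \tag{C.3}
$$

*The solid.* Put $d=\operatorname{dist}(\cdot,\Gamma)/a$. For small $t$, the field $J_t$ vanishes outside $\{d<(1+\epsilon)t\}$.

A compact rectifiable set has Minkowski content equal to its $\mathcal H^2$ measure, provided some finite measure absolutely continuous with respect to $\mathcal H^2$ has a uniform lower density bound on it [23, Theorem 2.104]. By part (c), this applies to every compact subset of $\Gamma$. Localizing, and using the continuity of $a$, we obtain
$$
t^{-1}\mathbf 1_{\{d<t\}}\rightharpoonup2a\,\mathcal H^2|_\Gamma.
$$
On $\{d<2t\}$ we have $|\nabla d|\le1/a+O(t)$. The coarea formula therefore gives
$$
\int_{(1+\epsilon)t}^{(1+2\epsilon)t}S(\{d<\tau\})\,d\tau\le\epsilon t\,\big(2\mathcal H^2(\Gamma)+o(1)\big).
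$$
Choose $\tau$ in this interval so that $\Omega=\{d<\tau\}$ has $S(\Omega)\le2\mathcal H^2(\Gamma)+o(1)$.

For small $t$, and with an absolute constant $C$, we have $\rho\le(1+C\epsilon)t$. By (4) and (C.3),
$$
\operatorname{tr}k-\int|J_t-Q|^2\ge(2-C\epsilon)t.
$$
Since $\operatorname{tr}k\le2\rho+\rho^2$ by (A.1), it follows that
$$
|\rho/t-1|\le C\epsilon,\qquad\operatorname{tr}k/\rho\ge2-C\epsilon,\qquad\|J_t-Q\|_{L^1}\le C\sqrt\epsilon\,t.
$$
A diagonal choice of $\epsilon\to0$ and $t\to0$ gives the required sequence. ∎

## Appendix D. Proof of the second-order formula

**Step i.** *The lower limit in (12) is at least $L(T)/3$.*

*Proof.* Let $(\Omega_n)$ be optimal and converge to $T$. Put
$$
Z_n=(1-\chi_n)\Big(\frac{D_n}{\rho_n}+\frac I3\Big).
$$
This field is traceless, so
$$
\int_{\mathbb T\setminus\Omega_n}|D_n|^2=\rho_n^2\Big(\int|Z_n|^2+\frac{1-\rho_n}3\Big).
$$
By (A.1),
$$
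\operatorname{tr}k_n\le2\rho_n+\rho_n^2\Big(\frac23+\frac{\rho_n}3-\int|Z_n|^2\Big).
$$
By (C.1), $D_n/\rho_n+I/3\to\nabla^2\psi$ and $Z_n\to\nabla^2\psi-N=Z$ in the sense of distributions. Thus $\liminf\int|Z_n|^2\ge L(T)$. Comparison with (5) proves the claim. ∎

**Step ii.** *There is an optimal sequence converging to $T$ that attains this value.*

*Proof.* We use the classical coated ellipsoid [8], [9, Section 7.8]. Let $0<\lambda<1$, and let $M$ be positive definite with trace one. There are two confocal ellipsoids such that the shell between them fills a fraction $\lambda$ of the outer one and, with an insulating core, is neutral for
$$
k_0=\lambda(I-M)(I-\lambda M)^{-1}.
$$
This means that for every $p$ there is a harmonic function $u$ in the shell, with zero flux on the inner boundary, and with $u=p\cdot x$ and $\partial_{\mathbf n}u=k_0p\cdot\mathbf n$ on the outer boundary.

A constant current $j$ in the ellipsoid can therefore be replaced by a current confined to the shell. The new current has the same normal trace and the same mean, and its mean square is $j\cdot k_0^{-1}j$.

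For $\delta\in(0,1)$, set
$$
T'=(1-\delta)\,T*g_\delta+\tfrac23\delta I.
$$
This is a generalized minimal surface with a smooth positive density $m$ and a smooth positive definite matrix $M'$. Its field $Z$ is $(1-\delta)Z*g_\delta$, so $L(T')\le L(T)$.

For small $\rho$, put $\lambda=\rho m$ and $J=\rho T'$, and define $k_0(x)$ from $\lambda(x)$ and $M'(x)$. Proposition 1 gives
$$
\int\operatorname{tr}(Jk_0^{-1}J^{\top})=\int\big(2\lambda-\lambda^2(1-|M'|^2)\big)=2\rho-\rho^2\Big(\frac23-L(T')\Big). \tag{D.1}
$$

Take a fine, shape-regular periodic tetrahedral mesh. Replace $\lambda$ and $M'$ by their averages on each tetrahedron. Each row of $J$ is a constant plus the curl of a smooth periodic potential. Interpolating these potentials piecewise affinely gives a piecewise constant divergence-free field that approximates $J$ uniformly.

By the Vitali covering theorem, fill each tetrahedron, up to a null set, with disjoint scaled copies of its coated ellipsoid. Let $\Omega$ be the union of the shells, so that $|\Omega|=\rho$. Replace the currents in every ellipsoid as described above. The modifications are divergence-free, have disjoint supports and are square-summable. The resulting field $J'$ is thus divergence-free and vanishes outside $\Omega$.

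By (D.1), a sufficiently fine mesh gives
$$
\int\big(2\operatorname{tr}J'-|J'|^2\big)\ge2\rho+\rho^2\Big(\frac23-L(T)-\delta\Big).
$$
By (4), $\operatorname{tr}k$ satisfies the same lower bound. Together with (A.1), identity (4) also gives $\|J'-Q\|_2^2\le2\rho^2$, and hence $\|J'-Q\|_1\le\sqrt2\,\rho^{3/2}$.

The field $J'/\rho$ is bounded in $L^1$, and the replacement preserves the mean on each tetrahedron. So $J'/\rho$ converges weakly to $T'$ as the mesh is refined. A diagonal choice with $\delta$, $\rho$ and the mesh size tending to zero gives an optimal sequence that converges to $T$ and attains (12). ∎
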